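# Equilibrium Existence in Competitive Mixed Bundling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Models of competitive mixed bundling are solved from first-order conditions whose sufficiency has been an open problem, even with two firms. We consider two products and i.i.d. match values with an arbitrary log-concave density. If there are two firms, or at least ten, there is a symmetric pure-strategy equilibrium with a positive bundle discount and a positive mass of consumers who split their purchases. For smooth densities, the first-order conditions have an interior solution for every number of firms. Their sufficiency for three to nine firms remains open. With a shopping cost, sufficiency can fail even in the uniform duopoly.

## 1 Introduction

The theory of competitive mixed bundling has lacked a general existence theorem. When firms sell separately, or sell only a bundle, each pricing problem has one variable. Log-concave tastes then make profit quasi-concave, and an equilibrium exists (Caplin and Nalebuff, 1991; Zhou, 2017). Under mixed bundling, a firm prices three options that compete with one another, and log-concavity of each demand does not make total profit quasi-concave.

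The literature has therefore worked with special distributions, following Matutes and Regibeau (1992) and Anderson and Leruth (1993), or with necessary conditions. Armstrong and Vickers (2010) characterize the discount in a two-dimensional Hotelling duopoly. Zhou (2021) derives the first-order conditions for any number of firms and analyzes them for two firms and for many. He leaves open whether they are sufficient, even for two firms. The price and welfare comparisons drawn from these conditions presuppose that they are.

This paper proves sufficiency in both of those cases, for every log-concave density of i.i.d. match values. "Many" can be taken to mean ten, whatever the density. To our knowledge, this is the first existence theorem for the model that covers a nonparametric class of distributions.

We treat a deviating firm as a two-product monopolist whose customers have a random outside option, and study the marginal revenue from perturbing the price of each option. Manelli and Vincent (2006) and Chen and Gui (2025) use such perturbations to characterize monopoly mechanisms. Their sufficient conditions require a zero outside option and a regularity condition that log-concavity does not imply. We instead derive restrictions on the semi-elasticities of demand from total positivity (Karlin and Rinott, 1980). These restrictions show that the marginal revenues are compatible with optimality at only one tariff.

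With two firms, the decisive fact is that the discount exceeds half of the stand-alone price. With more firms, the outside option is correlated with the consumer's tastes for the deviator's products. We then follow the curve of tariffs on which a stand-alone product has zero marginal revenue, and show that the marginal revenue of the bundle crosses zero only once along it.

Section 2 gives the model and the main theorem. Section 3 treats duopoly, Section 4 treats more firms, and Section 5 lists what remains open. All proofs are in the Appendix.

## 2 Marginal Revenue in Multiproduct Oligopoly

### 2.1 Setup

Each of $n\ge2$ firms supplies products 1 and 2 at zero cost. Each of a unit mass of consumers buys one unit of each product and maximizes total match value minus payments. The match values $X_i^j$ for product $i$ at firm $j$ are i.i.d. with a log-concave density $f$ and c.d.f. $F$.

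When $n=2$, only the differences $\theta_i=X_i^1-X_i^2$ matter. For this case we use the more general *Hotelling model*, in which $\theta_1,\theta_2$ are i.i.d. with any even log-concave density $g$ and c.d.f. $G$.

Firms simultaneously choose *tariffs* $(p_1,p_2,P)$, consisting of two stand-alone prices and a bundle price, with
$$0\le p_i\le P\le p_1+p_2.$$
The last two inequalities lose no generality when consumers can discard a product and can buy the products separately. It is convenient to use the incremental prices and the discount as coordinates:
$$t_1=P-p_2,\qquad t_2=P-p_1,\qquad d=p_1+p_2-P.$$
Tariffs are then the triples $(t_1,t_2,d)\ge0$, with $p_i=t_i+d$ and $P=t_1+t_2+d$.

The *symmetric tariff* $(\rho,\delta)$ has stand-alone prices $\rho$ and discount $\delta$. Its incremental price is $s=\rho-\delta$, and its bundle price is $P^*=\rho+s$.

Call a density $e^{-V}$ *smooth* if $V\in C^2(\mathbb R)$ and $V''$ lies between two positive constants. The lemmas and propositions below assume smoothness. The main theorem does not.

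### 2.2 Demand and Marginal Revenue

Let firms $2,\dots,n$ use the symmetric tariff $(\rho,\delta)$. Put
$$Y_i=\max_{j\ge2}X_i^j,\qquad v_i=X_i^1-Y_i+\rho,\qquad Z=\Big(\max_{j\ge2}(X_1^j+X_2^j)+\delta-Y_1-Y_2\Big)^+.$$
Then $v_1$ and $v_2$ are independent, and $0\le Z\le\delta$. In the Hotelling model, $v_i=\theta_i+\rho$ and $Z=\delta$.

Up to a common term, buying nothing, product $i$, or the bundle from firm 1 yields $Z$, $v_i-p_i$, or $v_1+v_2-P$, respectively. Define
$$q(p,t)=\Pr(v_1-Z\ge p,\ v_2\le t),$$
$$R(t_1,t_2,d)=\Pr(v_1\ge t_1,\ v_2\ge t_2,\ v_1+v_2-Z\ge P).$$
Since $d,Z\ge0$, the comparison between the two stand-alone options is redundant. Firm 1 earns
$$\Pi=p_1q(p_1,t_2)+p_2q(p_2,t_1)+PR.$$

Let $D_1,D_2,D_0$ be the partial derivatives in $t_1,t_2,d$. Let $E_i=D_i-D_0$, which raises $t_i$ at a fixed bundle price. When $i$ and $j$ index products, they are distinct. Subscripts $p$ and $t$ denote derivatives. Write
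$$a=-\frac{q_p}{q},\qquad b=\frac{q_t}{q},\qquad \sigma=-\frac{q_{tt}}{q_t},$$
$$r_i=-D_i\log R,\qquad k_i=-E_i\log R,\qquad \kappa=-D_0\log R=r_i-k_i.$$
Also let $\pi(t)=\Pr(v_i\ge t)$, $h=-\pi'/\pi$, and $h_0=h(\rho)$. The function $\pi$ is log-concave (Prékopa, 1973), so $h$ is nondecreasing. By symmetry, $\pi(\rho)=1/n$.

On the boundary $v_i=t_i$ of the bundle's demand set, the other constraints reduce to $v_j-Z\ge p_j$. Hence
$$Rk_i=q_t(p_j,t_i).\tag{1}$$
Differentiating $\Pi$ in the coordinates $(p_1,p_2,P)$ now gives the marginal revenues
$$\frac{\partial\Pi}{\partial p_i}=(qm)(p_i,t_j),\qquad\frac{\partial\Pi}{\partial P}=RM,$$
where
$$m(p,t)=1-pa+tb,\qquad M=1-t_1r_1-t_2r_2-d\kappa.$$
Equality of mixed partial derivatives gives
$$E_j(RM)=-(qm)_t(p_i,t_j).\tag{2}$$

The next two lemmas record the restrictions that log-concavity places on demand.

**Lemma 1.** *In the match-value model:*

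1. *$\beta:=a_t=-b_p$ satisfies $0\le\beta\le\min\{a_p,-b_t\}$.*
2. *$a(p,t)\ge h(p)$ and $b(p,t)\le h(t)\pi(t)/(1-\pi(t))$.*

**Lemma 2.** *In either model, on the set of tariffs:*

1. *$r_1,r_2,\kappa$ are nondecreasing in each of $t_1,t_2,d$. Hence $-D_iM\ge r_i$ and $-D_0M\ge\kappa$.*
2. *$E_ir_i\ge0\ge E_jr_i$.*
3. *$k_i\le h(t_i)\le r_i$ and $\sigma(p_j,t_i)\le r_i$.*
4. *$-(D_1+E_2)M\ge k_1+k_2+\kappa-dk_1k_2$.*

The direction $D_1+E_2=D_2+E_1$ in part 4 raises the bundle price at fixed stand-alone prices.

### 2.3 The Main Theorem

**Theorem 1.**

1. *In the Hotelling model, let $\delta$ be the unique positive solution of $\delta g(\delta)=1-G(\delta)>0$, and let*
$$K=(1-G(\delta))^2+\delta\int_{-\delta}^{\delta}g(x)^2\,dx,\qquad \rho=\frac\delta2+\frac{\delta}{4K}.\tag{3}$$
*Then $\delta<\rho\le 11\delta/6$, and it is a Nash equilibrium for both firms to offer $(\rho,\delta)$.*
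2. *For every $n\ge10$ and every log-concave $f$, there is a symmetric Nash equilibrium $(\rho,\delta)$ with $0<\delta\le\rho$ in which a fraction at least $e^{-2}(1-1/n)$ of consumers buy from two firms.*

The formulas in part 1 are known necessary conditions (Armstrong and Vickers, 2010; Zhou, 2021). What is new is that no deviation, however large, is profitable. The fraction of consumers who buy from both firms in that equilibrium is $2(1-G(\delta))^2>0$.

## 3 Duopoly

**Proposition 1.** *In the Hotelling model, the tariff (3) is the unique best response to itself.*

The proof rests on the inequality $s<\delta$. It has two consequences. First, $m(\rho,t)$ has the sign of $t-s$ on $[0,\rho]$. Second, the bundle price and the stand-alone prices are complements in the firm's profit as long as neither stand-alone price exceeds $\rho$. Together with Lemma 2, these facts exclude every other tariff.

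The conclusion is not automatic. Armstrong and Vickers (2010) also allow a cost of buying from two firms, and with such a cost it can fail.

**Example 1 (Shopping cost).** Let $\theta_i$ be uniform on $[-1,1]$, and let buying from both firms cost $w\in(0,1)$. At a symmetric tariff with some split purchases, the first-order conditions are
$$\delta=\frac{1-w}{2},\qquad \frac12-\frac{\delta^2}{4}=\frac{s\delta}{2}+\frac{(2s+\delta)(1-\delta)}{2}.$$
As $w\to1$, the solution tends to $(\rho,\delta)=(1/2,0)$, and profit tends to $1/2$.

In the limit, consider the deviation $(p_1,p_2,P)=(0.46,0.46,1.01)$. It sells product $i$ alone when $\theta_i\ge0.96$ and $\theta_j\le-0.95$. It sells the bundle when $\theta_1,\theta_2\ge-0.95$ and $\theta_1+\theta_2\ge0.01$. Its profit is
$$2(0.46)\frac{(0.04)(0.05)}{4}+1.01\cdot\frac{1.99^2/2-0.04^2}{4}=0.500018625>\frac12.$$
By continuity, the solution of the first-order conditions is not an equilibrium when $w$ is close to 1.

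## 4 Beyond Two Firms

### 4.1 A Candidate for Every Number of Firms

Stars denote values when firm 1 also offers $(\rho,\delta)$. The conditions $m=M=0$ become
$$\delta a^*+s(a^*-b^*)=1,\qquad 2sr^*+\delta\kappa^*=1.\tag{4}$$

**Proposition 2.** *For every $n\ge2$, system (4) has a solution with $\delta>0$ and $s>0$. At this solution,*
$$r^*\le h_0\le a^*,\qquad b^*\le a^*,\qquad \delta a^*\le1.$$

The number $1/h_0$ is the equilibrium price under separate sales. Thus consumers who split their purchases are more price-sensitive than consumers under separate sales, while buyers of a bundle are less so.

### 4.2 Sufficiency

Let $n\ge10$, and fix a solution from Proposition 2. The number of firms enters the argument only through the following bound.

**Lemma 3.** *If $t\ge0$ and $z:=t\,h(t)\le1$, then $b(p,t)\le h(t)/(2+3z)$ for all $p$.*

The next lemma disposes of deviations that offer a discount but price the two products differently.

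**Lemma 4.** *Consider a tariff with $t_1\le t_2$ and $M\ge0$. The function $\tau\mapsto m(P-\tau,\tau)$ has a positive derivative at each of its zeros in $[t_1,t_2]$.*

By Lemma 1, for each $t\ge0$ the function $m(\cdot,t)$ decreases strictly from a positive value at $p=0$ to $-\infty$. Let $p(t)$ be its zero. This is a $C^1$ function with $p(s)=\rho$. Define
$$\Psi(t)=M\big(\min\{t,p(t)\},\ t,\ (p(t)-t)^+\big).$$
The tariff in this definition has $p_1=p(t)$ and $t_2=t$. It is symmetric if $p(t)\ge t$, and has no discount otherwise.

**Lemma 5.** *$\Psi(t)$ has the sign of $s-t$. Moreover, $p(t)>t$ for $0\le t\le s$.*

The difficulty is that $p(t)$ may decrease, which can raise the marginal revenue of the bundle. Lemma 3 implies that, at any zero of $\Psi$, this effect is weaker than the direct effect of raising $t$.

**Proposition 3.** *For $n\ge10$, the tariff in Proposition 2 is the unique best response to itself.*

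## 5 Concluding Remarks

For i.i.d. log-concave tastes, the first-order approach to mixed bundling yields an equilibrium with two firms and with ten or more. We have not proved sufficiency for $3\le n\le9$, although Proposition 2 supplies a candidate there. Correlated tastes and non-identical products are not covered.

With positive marginal costs, prices can be read as margins. The theorem then covers deviations with nonnegative incremental margins, a restriction that free disposal no longer guarantees.

## Appendix: Omitted Proofs

### A.0 Preliminaries

**Marginals.** Integrating out variables preserves log-concavity (Prékopa, 1973). It also preserves log-supermodularity, that is, the property $\psi(x\vee y)\psi(x\wedge y)\ge\psi(x)\psi(y)$ of a nonnegative function (Karlin and Rinott, 1980). If $\psi$ is log-concave on $\mathbb R$, then $\psi(x-y)$ is log-supermodular. Therefore:

> **(S)** Take a product of log-concave functions, each of a difference of two variables, and integrate out some variables. The result is log-supermodular in the remaining ones.

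Indicators of half-lines are allowed as factors.

**Differentiability.** A smooth density is bounded, as are its first two derivatives. Formula (5) below shows that $q$ is positive and $C^2$. Conditional on the rivals' match values, $R$ is the probability of a quadrant minus that of a right triangle with legs $(d+Z)^+$. So $R$ is positive and $C^1$ on $\mathbb R^3$, and $C^2$ on $\{d\ge0\}$.

**Necessary conditions.** Suppose a tariff maximizes $\Pi$ on the compact set of tariffs with $P\le\bar P$. Raising $p_i$, lowering $p_i$, lowering $P$, and raising $P$ give, respectively:

- **(N1)** If $t_j>0$, then $m(p_i,t_j)\le0$.
- **(N2)** If $d>0$, then $m(p_i,t_j)\ge0$.
- **(N3)** If $t_1,t_2>0$, then $M\ge0$.
- **(N4)** If $d>0$ and $P<\bar P$, then $M\le0$.

The zero tariff is not a maximizer. To show that a tariff is the unique best response, it suffices to show that it is the only maximizer for every large $\bar P$.

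### A.1 Proof of Lemma 1

Condition on firm 2 being the rival with the best match for product 2. Write $\xi=X_1^1-p+\rho$ and $\zeta=X_2^2$. Then
$$q=(n-1)\iint f(\xi+p-\rho)F(\xi-\delta)\,f(\zeta)F(\zeta+t-\rho)\,L(\xi,\zeta)^{n-2}\,d\xi\,d\zeta.\tag{5}$$
Here, for independent $X,X'$ with density $f$,
$$L(\xi,\zeta)=\Pr(X\le\xi,\ X'\le\zeta,\ X+X'\le\xi+\zeta-\delta)=\int_0^\infty f(\zeta-w)F(\xi-(\delta-w)^+)\,dw.$$

*Part 1.* We add a translation variable, as in the definition of $L^\natural$-convexity (Murota, 2003). Substitute $p=y_1-y_0$, $t=y_0-y_2$, $\xi=y_0-x$, and $\zeta=y-y_0$. Then $q/(n-1)$ is the integral over $x,y,u_l,w_l$ of
$$f(y_1-x-\rho)F(y_0-x-\delta)f(y-y_0)F(y-y_2-\rho)\prod_{l=3}^n f(u_l-x)f(y-w_l)\mathbf 1\{u_l\le y_0\le w_l,\ w_l-u_l\ge\delta\}.$$
By (S), $\log q$ is supermodular in $(y_0,y_1,y_2)$. Its three mixed derivatives are $a_t$, $a_p-a_t$, and $b_p-b_t$, so all three are nonnegative.

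*Part 2.* By (5), $a$ is the mean of $V'(\xi+p-\rho)$ under a density proportional to $f(\xi+p-\rho)\omega(\xi)$, where $\omega$ collects the other factors. Likewise, $h(p)$ is its mean when $\omega$ is replaced by $F^{n-1}$.

Since $F$ is log-concave, $F(\xi-c)/F(\xi)$ is nondecreasing for every $c\ge0$. The formula for $L$ then shows that $\omega/F^{n-1}$ is nondecreasing. As $V'$ is increasing, $a\ge h(p)$.

Finally, $b$ is nonincreasing in $p$ and tends to $-\pi'(t)/(1-\pi(t))$ as $p\to-\infty$. ∎

### A.2 Proof of Lemma 2

Fix any real $d$. Write $X_1^1=t_1-\rho-x$ and $X_2^1=y+t_2-\rho$. For $l\ge2$, write $X_1^l=u_l-x$ and $X_2^l=y-w_l$. Then $R(t_1+z_1,t_2+z_2,d-z_1-z_2)$ is the integral of
$$f(t_1-\rho-x)f(y+t_2-\rho)\prod_{l\ge2}f(u_l-x)f(y-w_l)\mathbf 1\{u_l\le-z_1,\ w_l\ge z_2,\ w_l-u_l\ge d+\delta\}\prod_{l\ne l'}\mathbf 1\{w_{l'}-u_l\ge d\}.$$
In the Hotelling model the integrand is
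$$g(t_1-\rho-u)\,g(w+t_2-\rho)\,\mathbf 1\{u\le-z_1,\ w\ge z_2,\ w-u\ge d+\delta\}.$$
In both cases, (S) gives log-supermodularity in $(t_1,-z_1,-t_2,z_2)$. That is,
$$E_ir_i\ge0,\qquad D_jr_i\ge0,\qquad E_jr_i=D_ik_j\le0,\qquad E_jk_i\ge0.\tag{6}$$
For $d<0$, these are read as monotonicity statements. Part 2 is contained in (6).

*Part 1.* Since $D_0=D_j-E_j$, (6) gives $D_0r_i\ge0$ and $D_0k_i\le0$. Consequently,
$$D_ir_i=E_ir_i+D_0r_i\ge0,\qquad D_i\kappa=D_0r_i\ge0,\qquad D_0\kappa=D_0r_i-D_0k_i\ge0.$$

*Part 3.* For $d\le-\delta$ we have $R=\pi(t_1)\pi(t_2)$, so $k_i=r_i=h(t_i)$. Raising $d$ gives $k_i\le h(t_i)\le r_i$. By (1), $k_i(r_i-\sigma)=D_ik_i=E_ir_i\ge0$.

*Part 4.* By (1), $E_j(Rk_i)=0$, so $E_jk_i=k_1k_2$. The direction $D_1+E_2=D_2+E_1$ changes $(t_1,t_2,d)$ at the rates $(1,1,-1)$. By (6), it weakly raises both $r_i$. Also,
$$(D_1+E_2)\kappa=D_0r_1+D_0k_2=(D_2r_1-E_2r_1)+(E_2r_1-E_1k_2)\ge-k_1k_2.$$
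Differentiating $M$ proves the claim. ∎

### A.3 Proof of Proposition 1

**Step 1: the candidate.** Let $H=g/(1-G)$. The function $xH(x)$ increases continuously from $0$ to $\infty$ on the positive part of the interior of the support. So $\delta$ is well defined.

Put $\gamma=1-G(\delta)=\delta g(\delta)$. Since $g$ is nonincreasing on $[0,\infty)$, we have $\gamma\le1/2-\gamma$, and thus $\gamma\le1/4$. By Cauchy–Schwarz,
$$K\ge\gamma^2+\tfrac12(1-2\gamma)^2\ge\tfrac3{16}.$$
Since $2g(0)=H(0)\le H(\delta)=1/\delta$,
$$K\le\gamma^2+\delta g(0)(1-2\gamma)\le\gamma^2+\tfrac12-\gamma<\tfrac12.$$
Hence $0<s\le5\delta/6$. Nothing so far uses smoothness.

Here $q=(1-G(p-s))\,G(t-\rho)$, so $a=H(p-s)$ and $b=H(\rho-t)$. At the candidate,
$$a=b=1/\delta,\qquad R=\tfrac12-\gamma^2,\qquad Rk_i=\gamma^2/\delta,\qquad R\kappa=\int_{-\delta}^\delta g^2.$$
Thus $m=0$, and (3) gives $M=0$.

**Step 2: signs.** For $t\le\rho$ we have $g'(t-\rho)\ge0$. Hence $\sigma\le0$ and $(1/b)_t=1+\sigma/b\le1$. It follows that $tb\ge t/(t+\delta-s)$ on $[s,\rho]$, with the reverse inequality on $[0,s]$. Since $\delta>s$, the function $m(\rho,t)=tb-s/\delta$ has the sign of $t-s$ on $[0,\rho]$.

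Moreover, $m$ is strictly decreasing in $p$, and $pa\le s/\delta<1$ for $p\le s$. For $p,t\ge0$ we obtain:

- **(a)** $m>0$ if $p\le s$.
- **(b)** $m>0$ if $t>s$ and $p+t\le P^*$. When $t>\rho$, this follows from (a).
- **(c)** $m<0$ if $p>\rho$ and $t\le s$.

For $p,t\in[0,\rho]$ we also have $(qm)_t=q_t(2-pa-t\sigma)\ge0$, because $pa\le\rho/\delta<2$. By (2):

- **(d)** On tariffs with $p_1,p_2\le\rho$, raising $t_1$ or $t_2$ at fixed $P$ does not increase $RM$.

**Step 3: the maximizer.** Take a maximizer with $t_1\le t_2$, where $\bar P>P^*$. We first claim that
$$t_j\le s\ \Longrightarrow\ p_i\le\rho.\tag{7}$$
Otherwise (c) and (N2) force $d=0$. Then $p_j=t_j\le s$ and $t_i=p_i>0$, so (a) contradicts (N1).

Suppose $P>P^*$. By (7), $t_1>s$, so $M\ge0$ by (N3). Lower $(t_1,t_2,d)$ coordinatewise to a tariff with bundle price $P^*$ and both incremental prices at least $s$. Lemma 2(1) gives $M>0$ there. But this tariff is reached from the candidate by raising incremental prices at fixed $P$, so (d) gives $M\le0$. This is a contradiction.

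Hence $P\le P^*$. By (b) and (N1), $t_1,t_2\le s$. By (7), $p_1,p_2\le\rho$. If $P=P^*$, the maximizer is therefore the candidate.

Suppose $P<P^*$. If $d=0$, then (a) and (N1) force the zero tariff. So $d>0$, and $M\le0$ by (N4). If $d>\delta$, raise the incremental prices at fixed $P$ until $d=\delta$, keeping both at most $s$. This is possible because $P-\delta<2s$. If $d\le\delta$, leave them unchanged. The resulting tariff is coordinatewise below $(s,s,\delta)$ and differs from it, so it has $M>0$. By (d), $M>0$ at the maximizer too, a contradiction. ∎

### A.4 Proof of Proposition 2

At a symmetric profile, the starred quantities depend only on $\delta$, and do so continuously. Lemma 1(2) gives $a^*\ge h_0$.

To compare $a^*$ and $b^*$, compute $-q_p$ from (5) and integrate by parts in $\xi$. The term in which the derivative falls on $F(\xi-\delta)$ equals $q_t$, by the symmetry of $L$. The other term is nonnegative. So $a^*\ge b^*$.

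Raising $p$ in $q$, or $t_1$ in $R$, is equivalent to lowering $X_1^1$. Thus $a^*$ is the mean of $V'(X_1^1)$ among those who buy only product 1 from firm 1, and $r^*$ is its mean among those who buy firm 1's bundle. Let $J$ be the firm from which a consumer buys product 1. Then
$$n(q^*a^*+R^*r^*)=\mathbb E\,V'(X_1^J)\le\mathbb E\,V'\big(\max_jX_1^j\big)=h_0.\tag{8}$$
Since $n(q^*+R^*)=1$ and $a^*\ge h_0$, we get $r^*\le h_0$.

Let $\bar\delta\le1/h_0$ be the smallest solution of $\delta a^*=1$. On $[0,\bar\delta]$, define $s(\delta)=(1-\delta\kappa^*)/(2r^*)$. This solves the second equation in (4), and it is positive because $\kappa^*<r^*\le a^*$.

With this choice, the left side of the first equation is below $1/2$ at $\delta=0$, where $a^*=r^*$. It is at least $1$ at $\bar\delta$. So it equals $1$ somewhere in $(0,\bar\delta]$. ∎

### A.5 Proof of Lemma 3

Log-concavity gives $\pi(t)\le e^{(\rho-t)h_0}/n$. Since $\delta h_0\le1$, we have $\pi(s)\le e/10$. By Lemma 2(3) and (4), $s\,h(s)\le sr^*\le1/2$. Lemma 1(2) and (4) then yield
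$$\rho h_0\le\rho a^*=1+sb^*\le1+\frac{e}{2(10-e)}<1.19<\log\frac{10}{3}.$$

If $t\le\rho$, it follows that $\pi(t)\le e^{-th_0}/3\le e^{-z}/3$. If $t>\rho$, then $\pi(t)\le1/10<e^{-z}/3$, because $z\le1$. In both cases $1/\pi(t)\ge3(1+z)$. Now apply Lemma 1(2). ∎

### A.6 Proof of Lemma 4

We first record two formulas that are also used in A.7. For $p,t\ge0$ and $P=p+t$, put
$$A=1+\frac ab,\qquad \Lambda=P(\sigma+b),\qquad \varepsilon=\sigma+b-\frac\beta b.$$
Since $-b_t=b(\sigma+b)$, Lemma 1(1) gives $0\le\varepsilon\le\sigma+b$. It also gives $m_t=b-p\beta+tb_t\le b$ and $-m_p=a+pa_p+t\beta\ge a+P\beta$. Hence
$$\frac{m_t}{b}=1-\Lambda+p\varepsilon,\qquad \frac{m_t-m_p}{b}\ge A-t\varepsilon.\tag{9}$$

Now let $\tau\in[t_1,t_2]$ be a zero, and put $p=P-\tau$. Since $M\ge0$, we have $t_2r_2\le1$. By Lemma 2(2), lowering $t_2$ to $\tau$ at fixed $P$ weakly lowers $r_2$. So Lemma 2(3) gives $\tau\sigma(p,\tau)\le1$ and $\tau h(\tau)\le1$. By Lemma 3, $b\le h(\tau)/2$. Therefore $\tau\varepsilon\le3/2$.

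If $p\le\tau$, then $pa=1+\tau b>pb$. If $p>\tau$, then $a\ge h(p)\ge h(\tau)>b$. Either way $A>2$, and (9) gives $m_t-m_p>0$. ∎

### A.7 Proof of Lemma 5

By Lemma 1(1), $a-b$ is nondecreasing in both arguments. Hence $m(t,t)=1-t(a-b)(t,t)$, which has the sign of $p(t)-t$, has at most one zero. For $t\le s$, (4) gives
$$m(t,t)\ge1-s(a^*-b^*)=\delta a^*>0.$$
This proves the second assertion. It also shows that $\Psi$ is continuous and consists of at most two $C^1$ pieces.

Since $\Psi(s)=0$, it suffices to prove that $\Psi'<0$ at every zero, using one-sided derivatives at the ends of the pieces. Fix a zero $t$. Write $p=p(t)$, $h=h(t)$, and $z=th$, and use the notation of A.6.

**Step 1: bounds at the zero.** Since $M=0$, we have $z\le tr_2\le1$. Also $a\ge h$. Indeed, if $p\ge t$, then $a\ge h(p)\ge h$. If $p\le t$, then $pa=1+tb$ gives $a\ge1/t\ge h$. Lemma 3 now yields
$$A\ge3(1+z),\qquad tb\le\frac{z}{2+3z}\le\frac15.\tag{10}$$

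Suppose $p\ge t$. The tariff is symmetric, so write $r=r_i$ and $k=k_i$. From $M=0$,
$$z\le\tfrac12,\qquad Pr=1+dk,\qquad P\kappa=1-2tk\ge1-2z.$$
From $m=0$ and $b\le h/2$,
$$dk\le dh\le da=1-t(a-b)\le1-\frac z2.$$
Thus $Pk\le Ph\le1+3z/2$, and Lemma 3 gives $Pb\le1/2$. Since $\sigma\le r$, we get $\Lambda\le5/2$. For $C:=2-dk+\kappa/k$,
$$AC\ge3(1+z)\left(1+\frac z2+\frac{1-2z}{1+3z/2}\right)\ge3+\frac{9z}2+2(1-2z)\ge5.\tag{11}$$

Suppose instead $p\le t$. Then $P\le2t$ and $\sigma\le r_2\le1/t$, so
$$\Lambda\le2+w,\qquad\text{where } w:=2tb\le\min\{z,2/5\}.\tag{12}$$

**Step 2: the slope of $p$.** We have $p'=m_t/(-m_p)$. Suppose $m_t\ge0$, so that $p'\ge0$. Parts 1 and 4 of Lemma 2 give $-\Psi'\ge kC>0$ on the piece $p\ge t$, and $-\Psi'\ge r_2>0$ on the piece $p\le t$.

Assume from now on that $m_t<0$, and put $\lambda=-p'>0$. By (9), $0\le p\varepsilon<\Lambda-1$. Step 1 gives $tb(\Lambda-1)\le1$, and $pa\ge1$. Hence
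$$t(\Lambda-1)\le1/b\le pA.$$
This implies $t\varepsilon<A$. By (9), it follows that $\lambda<1$ and
$$\frac{\lambda}{1-\lambda}=\frac{-m_t}{m_t-m_p}\le\frac{\Lambda-1-p\varepsilon}{A-t\varepsilon}\le\frac{\Lambda-1}{A}.\tag{13}$$
Since $m=M=0$, equations (1), (2), and (9) also give
$$-E_2M=k_2\frac{m_t}{b}\ge-k_2(\Lambda-1).\tag{14}$$

**Step 3: the piece $p\ge t$.** The tangent to the curve of tariffs is $(1-\lambda)(D_1+E_2)+\lambda(E_1+E_2)$. By symmetry, Lemma 2(4), (13), and (14),
$$-\Psi'\ge k\big[(1-\lambda)C-2\lambda(\Lambda-1)\big]\ge\frac{k(1-\lambda)}{A}\big[AC-2(\Lambda-1)^2\big].$$
This is positive by (11), because $2(\Lambda-1)^2\le9/2$.

**Step 4: the piece $p\le t$.** The tangent is $D_2-\lambda D_1=(1-\lambda)D_2+\lambda(E_2-E_1)$. Since $m(p_1,t_2)=0$, Lemma 4 gives $m(p_2,t_1)\le0$. By (1), (2), and $m_t\le b$,
$$-E_1M=k_1\,\big(m+m_t/b\big)(p_2,t_1)\le k_1.$$
By Lemma 2(2) and symmetry,
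$$r_1(t_1,t_2,0)\le r_1(t_2,t_1,0)=r_2(t_1,t_2,0).$$
So $k_1,k_2\le r_2$. Using $-D_2M\ge r_2$, (13), and (14),
$$-\Psi'\ge r_2\big[(1-\lambda)-\lambda\Lambda\big]\ge\frac{r_2(1-\lambda)}{A}\big[A-\Lambda(\Lambda-1)\big].$$
This is positive, because (10) and (12) give $\Lambda(\Lambda-1)\le2+3w+w^2<3+3z\le A$. ∎

### A.8 Proof of Proposition 3

Let $\bar P>\max_{0\le t\le s}(t+p(t))$, and take a maximizer with $t_1\le t_2$.

*Case 1: $d=0$.* Then $t_2>0$, and (N1) gives $t_1=p_1\ge p(t_2)>0$. Thus $p(t_2)\le t_2$, so $t_2>s$ by Lemma 5. Lemma 2(1) and Lemma 5 give $M\le\Psi(t_2)<0$. This contradicts (N3).

*Case 2: $d>0$ and $t_1=0$.* Then $p_2=P$, and (N2) gives $Pa(P,0)\le1$. If $t_2>0$, then $a_p\ge a_t$ and (N1) imply
$$Pa(P,0)\ge p_1a(p_1,t_2)\ge1+t_2b(p_1,t_2)>1,$$
a contradiction. If $t_2=0$, then $d=P\le p(0)<\bar P$. Hence $M\ge\Psi(0)>0$, which contradicts (N4).

*Case 3: $d>0$ and $t_1>0$.* By (N1)–(N3), $m(p_1,t_2)=m(p_2,t_1)=0$ and $M\ge0$. Lemma 4 gives $t_1=t_2=:t$, so $p_1=p_2=p(t)$ and $\Psi(t)=M\ge0$. By Lemma 5, $t\le s$, and so $P<\bar P$. Now (N4) gives $\Psi(t)=0$. Hence $t=s$, and the maximizer is the candidate. ∎

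### A.9 Proof of Theorem 1

**Approximation.** Convolve the given density with a centered normal density of variance $1/N$, multiply by $e^{-x^2/N}$, and normalize. The resulting densities are smooth and uniformly bounded, and they are even if the original is. They converge to it in $L^1$, in $L^2$, and locally uniformly in the interior of its support.

Ties have probability zero, so profit is jointly continuous in the tariffs and in the density under the $L^1$ norm. Any limit of equilibria of the approximating games is therefore an equilibrium of the original game.

**Part 1.** Step 1 of A.3 shows that $\delta$ is well defined, that it is interior to the support, and that $\delta<\rho\le11\delta/6$. Since $xH(x)$ is strictly increasing, the approximating discounts converge to $\delta$. The approximating tariffs then converge to (3), and Proposition 1 applies.

**Part 2.** Propositions 2 and 3 give equilibria $(\rho_N,\delta_N)$ of the approximating games. The density of $X_i^1-Y_i$ is a convolution of two densities that converge in $L^2$, so it converges uniformly to a continuous limit. In particular, $h_0=n(n-1)\int f^2F^{n-2}$ converges to a positive limit. The bound $\rho h_0<1.19$ in A.5 lets us pass to a subsequence along which $(\rho_N,\delta_N)$ converges to an equilibrium $(\rho,\delta)$.

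Suppose $\delta=0$. In each approximating game, (8) and $\rho a^*\ge1$ give $\rho h_0\ge nq^*$. In the limit, $\rho h_0\ge1-1/n$. But the inequality $s\,h(s)\le1/2$ gives $\rho h_0\le1/2$ in the limit. This contradiction shows that $\delta>0$.

It remains to bound the fraction $nq^*$ of consumers who split their purchases. In a smooth game, define
$$W(x)=(n-1)\iint f(\xi-x)f(\zeta-x)F(\xi-\delta)F(\zeta-\delta)L(\xi,\zeta)^{n-2}\,d\xi\,d\zeta.$$
By Prékopa's theorem, $W$ is log-concave. By (5) and symmetry, $W(0)=q^*$ and $W'(0)=2a^*q^*$. Since $L(\xi,\zeta)\ge F(\xi-\delta)F(\zeta-\delta)$ and $\delta a^*\le1$,
$$\frac{n-1}{n^2}\le W(\delta)\le q^*e^{2\delta a^*}\le e^2q^*.$$
Thus $nq^*\ge e^{-2}(1-1/n)$, and this bound passes to the limit. ∎
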